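\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Simple groups with three-element regular file bases]
{On simple torsion-free groups with\\ three-element regular file bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Bludov, Muranov constructed for each $n\ge63$ a
torsion-free group that is not virtually polycyclic and whose elements are
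uniquely expressible as $a_1^{k_1}\dots a_n^{k_n}$. It is proved here that
such groups exist if and only if $n\ge3$. For each such $n$ the group can be
made simple and can contain a prescribed countable torsion-free group, while
any $n-2$ of the elements $a_i$ freely generate a malnormal subgroup. The
number $n-2$ is also the best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
In this paper, elements $a_1,\dots,a_n$ of a group $G$ form a \emph{regular
file basis} if the map $\mathbb Z^n\to G$,
$(k_1,\dots,k_n)\mapsto a_1^{k_1}\dots a_n^{k_n}$, is bijective. A subgroup
$D\le G$ is \emph{malnormal} if $D\cap gDg^{-1}=1$ for all $g\in G\setminus D$.
\end{definition}

Bludov asked whether a torsion-free group with a finite regular file basis
has to be virtually polycyclic (see \cite{Bl} and Problem~13.11 in
\cite{Ko}). Muranov \cite{M2} gave a counterexample for every $n\ge63$. In
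his group, any $n-21$ basis elements freely generate a subgroup whose
elements are conjugate in the group only if they are conjugate in the
subgroup. The group is a direct limit of hyperbolic groups, and its word and
conjugacy problems are solvable. Earlier he had constructed an infinite
simple group that is a product of $27$ cyclic subgroups, with no claim of
uniqueness of the factorization \cite{M1}. These appear to be the best
published bounds. The next theorem replaces both $63$ and $27$ by $3$, and
$n-21$ by $n-2$.

\begin{theorem}
Let $n\ge3$, and let $H$ be a countable torsion-free group. Then there are a
group $G$ containing $H$ and elements $a_1,\dots,a_n\in G$ such that:
\begin{enumerate}
\item $a_1,\dots,a_n$ form a regular file basis of $G$;
\item any $n-2$ of these elements freely generate a malnormal free subgroup
of $G$, and $H$ is malnormal in $G$;
\item $G$ is torsion-free;
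\item for all nontrivial $g,h\in G$, the element $h$ is a product of three
conjugates of $g$; thus $G$ is an infinite simple group, and is not
virtually polycyclic.
\end{enumerate}
If $H$ is hyperbolic, for instance free of finite rank, then in addition:
\begin{enumerate}
\setcounter{enumi}{4}
\item $G$ is the direct limit of a sequence of epimorphisms of hyperbolic
groups;
\item $G$ is recursively presented, and its word and conjugacy problems are
solvable.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{s:prop}. Two elements of a malnormal
subgroup that are conjugate in $G$ are conjugate in the subgroup, so the
theorem contains that of \cite{M2}.

The bound $n\ge3$ is sharp. A product of two abelian subgroups is metabelian
(It\^o \cite{It}), and a soluble product of two polycyclic subgroups is
polycyclic (Lennox and Roseblade \cite{LR}). Hence, as observed in
\cite{M2}, a product of two cyclic subgroups is polycyclic. The sharpness of
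$n-2$ is shown in Section~\ref{s:comm}.

The relators $a_1^k\dots a_n^kw^{-1}$ used below are those of \cite{M2}, but
they are analysed differently. For small $n$ two such relators share too
large a part of their length for the estimates of \cite{M1} to apply. Here
each power $a_i^k$ is first replaced with a new letter $s_i$ commuting with
$a_i$. The relator becomes an $n$-gon, and is studied by means of pictures
and weights (compare \cite{BP,Ge}); the angles are chosen as for the
Gersten--Stallings triangles of groups \cite{St}. The relations $s_i=a_i^k$
are imposed afterwards. This is a Dehn filling in the sense of Osin \cite{O2}
and Groves and Manning \cite{GM}, and Lemma~\ref{l:fill} is an elementary
quantitative variant of their theorem, close in spirit to \cite{O2}. The main
point is to find conditions that survive both steps even when $n=3$.
Item (4) taken alone is not new: by \cite{O3}, every countable torsion-free
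group embeds in a finitely generated group with two conjugacy classes.

\section{Group construction}\label{s:con}

Fix $n\ge3$ and $H$. Consider free products
\begin{equation}\label{e:F}
F=P_1*\dots*P_n*Q_1*\dots*Q_r,
\end{equation}
where $P_i=\langle a_i\rangle$ is infinite cyclic. A \emph{letter} is an
element, possibly trivial, of a specified factor, and a \emph{word} is a
finite sequence of letters. The letter $a_i^k$ has \emph{size}
$\max(|k|,1)$, and a letter from $Q_j$ has size $1$. The size $\|u\|$ of a
word $u$ is the sum of the sizes of its letters. The words
$a_1^{k_1}\dots a_n^{k_n}$ are called \emph{regular}.

A \emph{presentation} is a pair $\cP=(F,\cR)$, where $\cR$ is a finite list
of words, called relators. It presents the group
$E=F/\langle\!\langle\cR\rangle\!\rangle$. The following operations modify a
presentation together with an integer $K\ge1$.

\smallskip
\noindent\textbf{Operation 1.} The data are an integer $L\ge1$ and a word
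$w$ that is not equal in $E$ to a regular word. Let $M$ be the maximum of
$n+\|w\|$ and the sizes of the relators. Put
\[
K'=13(n+\|w\|)K,\qquad k=4MK'(n+L)+1.
\]
Add the relator $a_1^k\dots a_n^kw^{-1}$, and replace $K$ with $2K'$.

\smallskip
\noindent\textbf{Operation 2.} The data are words $g,h$ that are nontrivial
in $E$. Add to $F$ three infinite cyclic free factors $\langle x_1\rangle$,
$\langle x_2\rangle$, $\langle x_3\rangle$. Add the relator
\[
\rho=x_1gx_1^{-1}\,x_2gx_2^{-1}\,x_3gx_3^{-1}\,h^{-1},
\]
and replace $K$ with $13\|\rho\|K$.

\smallskip
Start with $F_0=P_1*\dots*P_n*H$, no relators, and $K=1$; put $G_0=F_0$.
Enumerate all pairs of words over $F_0$ as $(g_t,h_t)$, $t=1,2,\dots$. Stage
$t$ of the construction has two steps.
\begin{enumerate}
\item[(a)] If $g_t$ and $h_t$ are both nontrivial in the current group,
apply Operation~2 to them.
\item[(b)] Let $w$ run through $g_t$ and the generators $x_1,x_2,x_3$ added
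in (a), if any. Whenever $w$ is not equal to a regular word in the current
group, apply Operation~1 to it with $L=t$.
\end{enumerate}
Let $G_t$ be the group obtained after stage $t$. The natural homomorphism
$G_{t-1}\to G_t$ is onto, because the new generators have been made equal to
regular words. Define $G$ to be the direct limit of the groups $G_t$.

\section{Definitions}\label{s:def}

From now on, the factors $P_i$ in \eqref{e:F} are also allowed to be
$\langle a_i\rangle\times\langle s_i\rangle\cong\mathbb Z^2$. The letter
$a_i^ks_i^l$ has size $\max(|k|+|l|,1)$.

Given $\cP=(F,\cR)$, take an aspherical complex for each factor of $F$ (a
circle or a torus for $P_i$), and join it to a common base point by an edge,
its \emph{tail}. The result $W$ is a $K(F,1)$. A letter is read as a loop
that runs along a tail, around the complex of the factor, and back. Attach a
$2$-cell to $W$ along each relator to obtain a complex $X$ with $\pi_1X=E$.

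A \emph{planar map} is a continuous map $f\colon\Sigma\to X$ with
$f(\partial\Sigma)\subset W$, where $\Sigma$ is an oriented sphere with
finitely many holes, possibly none. It is a \emph{diagram} if some disjoint
discs in $\Sigma$, the \emph{faces}, are mapped onto cells of relators by
characteristic maps, and the rest of $\Sigma$ is mapped to $W$. By
transversality, every planar map is homotopic rel $\partial\Sigma$ to a
diagram. Let $\Area(f)$ be the least number of faces in such a diagram. It is
unchanged by homotopies that keep $\partial\Sigma$ in $W$, and does not
depend on the choice of the aspherical complexes.

Let $I\subset\{1,\dots,n\}$ have $n-2$ elements, and let $F_I$ be the free
product of the $P_i$ with $i\in I$. The \emph{blocks} are $F_I$, the two
remaining groups $P_j$, and the groups $Q_j$. A \emph{break} in a cyclic word
is a place between consecutive letters from different blocks. For a conjugacy
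class $u$ of $F$, let $|u|_I$ be the least number of breaks in a word
representing it; this minimum is attained on cyclically reduced words. Put
\[
c_I(f)=\sum_u|u|_I-2\chi(\Sigma),
\]
where $u$ runs over the classes read on the components of $\partial\Sigma$.

\begin{definition}
A presentation satisfies the \emph{condition $\cA(K)$} if
\[
\Area(f)\le K\max(c_I(f),0)
\]
for every planar map $f$ and every $(n-2)$-element set $I$.
\end{definition}

\begin{definition}
A presentation satisfies the \emph{condition $\cB$} if the following hold.
\begin{description}
\item[$\cB_1$] If $p_1,p_2,p_3\in P_1\cup\dots\cup P_n$, and the product of
some conjugates of $p_1,p_2,p_3$ is trivial in $E$, then $p_1p_2p_3=1$ in $F$.
\item[$\cB_2$] If $i<n$, $p_j\in P_i$, $q_j\in P_{i+1}$, and
$p_1q_1p_2q_2p_3q_3=1$ in $E$, then this equality holds in $F$.
\item[$\cB_3$] If $p_i,q_i\in P_i$ and $p_1\dots p_nq_{n-1}\dots q_2=1$ in
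$E$, then this equality holds in $F$.
\end{description}
\end{definition}

The hypothesis of $\cB_1$ says that the three letters bound a planar map of a
pair of pants. The hypotheses of $\cB_2$ and $\cB_3$ concern maps of a disc.
The conclusion of $\cB_1$ is equivalent to $p_1p_2p_3=1$ in
$P_1\times\dots\times P_n$. In particular, a presentation without relators
satisfies $\cA(1)$ and $\cB$.

\begin{lemma}\label{l:A}
Suppose that $\cP$ satisfies $\cA(K)$.
\begin{enumerate}
\item[(a)] For each $I$, every block embeds in $E$ as a malnormal subgroup,
and nontrivial elements of different blocks are not conjugate in $E$.
\item[(b)] $\pi_2X=0$.
\item[(c)] If all factors of $F$ are torsion-free, so is $E$.
\item[(d)] If all factors of $F$ are hyperbolic, so is $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Sigma$ is a sphere, a disc or an annulus, and its boundary words lie in
blocks, then $c_I(f)\le0$. So $f$ is homotopic into $W$ rel $\partial\Sigma$.
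The sphere gives (b), and the disc shows that blocks embed. Suppose that
$gug^{-1}=v$ in $E$, where $u,v$ are nontrivial elements of blocks. Take an
annulus with boundary words $u,v^{-1}$ in which a spanning arc represents
$g$. Pushing it into $W$ gives a preimage $\tilde g\in F$ of $g$ with
$\tilde gu\tilde g^{-1}=v$. In a free product this forces $u,v,\tilde g$ to
lie in one block. This proves (a).

By (a), the complex of each factor lifts to disjoint contractible
subcomplexes of the universal cover of $X$. Collapse each of them to a point.
The result is a simply connected $2$-complex with $\pi_2=0$, so it is
contractible. The stabilizers of its points in $E$ are trivial or conjugate
to factors. Under the assumption of (c), a subgroup of prime order would act
freely on this complex and so have a $2$-dimensional classifying space. This
is impossible.

A word of $l$ letters that is trivial in $E$ is a product in $F$ of at most
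$Kl$ conjugates of relators and their inverses. This says that $E$ is
hyperbolic relative to the factors of $F$, as defined in \cite{O1}. A
finitely generated group that is hyperbolic relative to hyperbolic subgroups
is hyperbolic \cite[Corollary~2.41]{O1}, which gives (d).
\end{proof}

\section{The Main Lemma}\label{s:main}

\begin{mainlemma}
Let $\cP=(F,\cR)$ satisfy $\cA(K)$ and $\cB$, with all $P_i$ cyclic and all
$Q_j$ torsion-free. Then the result of either operation satisfies $\cB$, and
satisfies $\cA$ with the new value of $K$. Words $u,v$ over $F$ that are
conjugate after the operation were conjugate before it, provided that
$\|u\|+\|v\|\le L$ in the case of Operation~$1$.
\end{mainlemma}

Keep these hypotheses throughout the section. An \emph{extension}
$\cP'=(F',\cR\cup\{\rho\})$ of $\cP$ is of one of two kinds. For the
\emph{first kind}, $w$ is as in Operation~1, each $P_i$ is replaced with
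$P_i'=P_i\times\langle s_i\rangle$, and
\[
\rho=s_1\dots s_nw^{-1}.
\]
An extension of the \emph{second kind} is the result of Operation~2. The
$s_i$, or the $x_j$, are the \emph{stable letters}. Write $W'$, $X'$, $E'$
for the complexes and the group of $\cP'$.

\subsection*{Pictures}
Let $Y$ be $X'$ without the cell of $\rho$. It is obtained from $X$ by adding
a cylinder for each $s_i$, with both ends glued to the circle of $P_i$, or a
loop for each $x_j$. (The tails of the $x_j$ may be counted as part of $X$.)

Let $f\colon\Sigma\to X'$ be a planar map whose boundary reads given words. A
letter $a_i^ks_i^l$ or $x_j^l$ is read so that it contains exactly $|l|$
occurrences of the stable letter, all of one sign. Make $f$ transverse to the
centre of the cell of $\rho$, and to the middle circles of the cylinders or
the midpoints of the loops. After a homotopy rel $\partial\Sigma$, the surface
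becomes a \emph{picture}, made of the following pieces.
\begin{itemize}
\item \emph{Vertices} are discs mapped onto the cell of $\rho$. A vertex is
positive or negative according as it reads $\rho$ or $\rho^{-1}$.
\item \emph{Bands} are rectangles or annuli (\emph{closed bands}) mapped
across a cylinder or a loop. A rectangle joins two occurrences of a stable
letter on vertices or on $\partial\Sigma$. A band of $s_i$ has \emph{index}
$i$, and both its sides read the same element of $P_i$, its \emph{label}.
A band of $x_j$ has trivial label.
\item \emph{Regions} are the remaining pieces. They carry planar maps to $X$.
\end{itemize}
A picture is \emph{minimal} if, in its homotopy class rel $\partial\Sigma$,
it has the least number of vertices and, subject to this, the least number of
closed bands.

An \emph{end} is an occurrence of a stable letter on $\partial\Sigma$. An
\emph{arc} is a segment of $\partial\Sigma$ between consecutive ends. A
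\emph{corner} is a segment of the boundary of a vertex between consecutive
bands. A \emph{path} is a part of the boundary of a region between
consecutive arcs; it consists of sides of bands and corners. An \emph{inner
disc} is a region that is a disc disjoint from $\partial\Sigma$.

Sides and corners have \emph{types}. For the first kind, take indices modulo
$n$. The corner between $s_i$ and $s_{i+1}$ has type $i$; so the corners of
type $n$ read $w^{\pm1}$ and the others are trivial. The side of a band
through the initial point of $s_i$ has type $i-1$, and the other side has
type $i$. For the second kind, the two sides of a band of $x_j$ have types
``initial'' and ``terminal''. The corners reading $g^{\pm1}$ are terminal,
and the others are initial. In both cases a corner has the type of the two
sides adjacent to it, so the type is constant along a path. This has the
following consequence.
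\begin{enumerate}
\item[(T1)] If an arc joins two ends with the same stable letter and the same
sign, then its region has at least two arcs.
\end{enumerate}
Indeed, the sides adjacent to such an arc have different types. For the first
kind, a band between vertices joins vertices of opposite signs, and along a
path of type $i$ the indices $i$ and $i+1$ alternate. Hence:
\begin{enumerate}
\item[(T2)] For the first kind, if the two ends of a path have the same
index, then they have opposite signs, and the path has an even number of
corners.
\end{enumerate}

Assign weights $\omega\in[0,1]$ to the corners. For a vertex $v$, and for a
region $Z$ with $b(Z)$ arcs, define the \emph{curvatures}
\[
\kappa(v)=2-\sum(1-\omega),\qquad \kappa(Z)=2\chi(Z)-b(Z)-\sum\omega,
\]
with sums over the corners of $v$ and of $Z$. The number of rectangular bands
is half the total number of corners and arcs. Computing the Euler
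characteristic therefore gives
\begin{equation}\label{e:GB}
\sum_v\kappa(v)+\sum_Z\kappa(Z)=2\chi(\Sigma).
\end{equation}
Unless stated otherwise, the following \emph{standard weights} are used. For
the first kind, $\omega=1/3$ on corners of type $n$ and $\omega=1/4$ on the
others. Then
\[
\kappa(v)=2-\theta\le-\tfrac16,\qquad\text{where }\theta=\tfrac34(n-1)+\tfrac23.
\]
For the second kind, $\omega=0$ and $\kappa(v)=-4$.

\begin{lemma}\label{l:min}
Consider a minimal picture.
\begin{enumerate}
\item[(a)] A band joining corresponding occurrences of a stable letter on two
vertices of opposite signs has a nontrivial label.
\item[(b)] For the first kind, an inner disc has either at least $8$ corners
of a type less than $n$, or at least $6$ corners of type $n$. For the second
kind there are no inner discs.
\end{enumerate}
In particular, inner discs have nonpositive curvature.
\end{lemma}

\begin{proof}
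(a) If the label is trivial, a homotopy makes $f$ constant in the direction
of the band. The two vertices and the band then form a disc whose halves are
mirror images of each other. This disc can be pushed off the cell of $\rho$,
contrary to minimality.

(b) Suppose that an inner disc is bounded by a closed band. The label of the
band is trivial in $E$, hence trivial. Since $\pi_2X=0$, the disc can be
pushed to the circle of $P_i$, or to the vertex of the loop $x_j$. The disc
and the band together are then mapped to a torus or a circle. As these are
aspherical, the band can be removed by a homotopy, contrary to minimality.
So every inner disc has corners, and they all have the same type.

For the first kind, the number of corners is even, say $2d$, and all adjacent
bands have nontrivial labels by (a). If the type is $i<n$, the disc gives a
relation $p_1q_1\dots p_dq_d=1$ with nontrivial $p_j\in P_i$ and
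$q_j\in P_{i+1}$. By $\cB_2$, $d\ge4$. If the type is $n$, the relation is
$p_1y_1\dots p_dy_d=1$, where $y_j=wq_jw^{-1}$, and $p_j\in P_1$,
$q_j\in P_n$ are nontrivial. Lemma~\ref{l:A}(a) excludes $d=1$. If $d=2$, then
\[
(p_1p_2)\,(p_2^{-1}y_1p_2)\,y_2=1,
\]
and $\cB_1$ gives $p_2=p_1^{-1}$ and $q_2=q_1^{-1}$. Thus $y_1$ commutes with
$p_1$. By malnormality $y_1\in P_1$, contrary to Lemma~\ref{l:A}(a).

For the second kind, (a) shows that a band between vertices joins the two
different occurrences of $x_j$ in $\rho^{\pm1}$, and that the vertices have
the same sign. So an inner disc of terminal type reads a nonzero power of
$g$. An inner disc of initial type passes through the three initial corners
of $\rho$ in cyclic order, and reads a nonzero power of $h$. Both are
impossible, because $E$ is torsion-free by Lemma~\ref{l:A}(c).
\end{proof}

\begin{lemma}\label{l:conj}
Elements of $F$ that are conjugate in $E'$ are conjugate in $E$. An extension
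of the second kind satisfies $\cB$.
\end{lemma}

\begin{proof}
Take a minimal picture whose boundary words are words over $F$, and suppose
that it has a vertex. There are no arcs, so all regions have nonpositive
curvature. By \eqref{e:GB}, $\chi(\Sigma)<0$, and for the second kind
$\chi(\Sigma)\le-2$. So the minimal pictures relevant to the lemma have no
vertices, and are maps to $Y$. Now apply the retraction $\pi_1Y\to E$ that
kills the stable letters, and use $\cB$ for $\cP$.
\end{proof}

\subsection*{The condition $\cA$ for extensions}

\begin{lemma}\label{l:iso}
An extension of either kind satisfies $\cA(13\|\rho\|K)$.
\end{lemma}

\begin{proof}
Fix $I$ and a planar map $f$ to $X'$. Assume that its boundary words are
cyclically reduced and that it is a minimal picture. If there are no bands,
apply $\cA(K)$. So assume that there is a band.

For the first kind, change the weight to $1$ on the corners of those types
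$i$ for which both $i$ and $i+1$ lie in $I$. At least three corners of each
vertex keep their standard weights. So, for either kind,
$\kappa(v)\le-1/6$.

Let $\beta(Z)$ be the number of breaks of $\partial\Sigma$ that lie on a
region $Z$. The first step is to prove that
\begin{equation}\label{e:eps}
\epsilon(Z):=\beta(Z)-\kappa(Z)\ge0.
\end{equation}
This is clear if $\chi(Z)\le0$ or $b(Z)\ge2$, and Lemma~\ref{l:min} gives it
for inner discs. If $Z$ is a disc with one arc, then $\kappa(Z)\le1$, so only
an arc without breaks needs attention. Such an arc lies in a single block.
If that block is not $F'_I$, the arc joins two ends belonging to the same
letter, contrary to (T1). Thus the extension is of the first kind, the arc
reads an element $y\in F_I$, and its ends have indices in $I$. It suffices to
show that the path of $Z$ has total weight at least $1$.

Suppose that the path has no corners. Then it is a side of one band, of index
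$i\in I$, and $y\in P_i$ in $E$. Since $F_I$ embeds, $y\in P_i$ in $F$. On the
other hand, the two ends have opposite signs, so they belong to different
letters from $P_i'$. Between these letters stands a nonempty reduced word
that begins and ends outside $P'_i$. Hence $y\notin P_i$, a contradiction.

So the path has corners. If both indices along it lie in $I$, each corner has
weight $1$. Otherwise an index in $I$ alternates with an index $j\notin I$,
and the number of corners is even. If there were only two, the middle band
would have a nontrivial label $p\in P_j$, and $Z$ would show that $p$ or
$w^{\pm1}pw^{\mp1}$ lies in $F_I$. This contradicts Lemma~\ref{l:A}(a). So
there are at least four corners, and \eqref{e:eps} is proved.

Let $V$ be the number of vertices, and $c=c_I(f)$. By \eqref{e:GB},
\[
\frac V6+\sum_Z\epsilon(Z)\le\sum_Z\beta(Z)-2\chi(\Sigma)=c.
\]
In the boundary words of a region $Z$, no break arises where an arc meets a
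side of a band. So the breaks other than the $\beta(Z)$ already counted come
from corners. Denote their number by $\nu(Z)$. A corner of $l$ letters
contributes at most $l+1$, whence $\sum\nu(Z)\le\|\rho\|V$. Also,
\[
c_I(f|_Z)\le\beta(Z)+\nu(Z)-2\chi(Z)\le\epsilon(Z)+\nu(Z),
\]
and the right-hand side is nonnegative. Applying $\cA(K)$ to every region,
obtain
\[
\Area(f)\le V+K\sum_Z\bigl(\epsilon(Z)+\nu(Z)\bigr)
\le6c+Kc+6\|\rho\|Kc\le13\|\rho\|Kc.\qedhere
\]
\end{proof}

\subsection*{The condition $\cB$ for extensions of the first kind}
In this subsection the extension is of the first kind, pictures are minimal,
and weights are standard.

A \emph{cluster} is a connected component of the union of vertices and bands
that contains a vertex. Its \emph{legs} are its bands that reach
$\partial\Sigma$. Erasing all other vertices and bands divides $\Sigma$ into
the \emph{cells} of the cluster. The terminology for regions, the facts (T1)
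and (T2), and formula \eqref{e:GB} apply to cells as well.

Each $s_i$ occurs in $\rho$ once. Therefore, in a picture or in a cluster:
\begin{enumerate}
\item[(T3)] For every $i$, the sum of the signs of the ends of index $i$
equals the sum of the signs of the vertices.
\end{enumerate}

\begin{lemma}\label{l:cluster}
No cluster or closed band lies in a disc contained in the interior of
$\Sigma$. Hence a cell that is a disc disjoint from $\partial\Sigma$ is a
region, and has nonpositive curvature.
\end{lemma}

\begin{proof}
Otherwise take an innermost cluster or closed band in such a disc. The domains
that it encloses are inner discs. For a closed band this contradicts
Lemma~\ref{l:min}(b). For a cluster, cap the disc off to a sphere. The outer
cell has curvature at most $2$ and all other terms in \eqref{e:GB} are
nonpositive, whereas their sum must be $4$.
\end{proof}

To verify $\cB_1$, $\cB_2$ or $\cB_3$ for $\cP'$, it is enough to show that a
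minimal picture for its hypothesis has no vertices. Indeed, the hypothesis
then holds in $\pi_1Y$. For every $k$, the substitution $s_i\mapsto a_i^k$
defines homomorphisms $\pi_1Y\to E$ and $F'\to F$. By $\cB$ for $\cP$, the
word in the conclusion becomes trivial in $F$ for every $k$. But a nontrivial
reduced word over $F'$ stays reduced under this substitution when $k$ is
large.

\begin{lemma}\label{l:B1}
An extension of the first kind satisfies $\cB_1$.
\end{lemma}

\begin{proof}
Consider a picture with at least one vertex on a pair of pants, each boundary
component of which reads one letter from some $P_i'$. By (T1), no region or
cell has exactly one arc. So $d(Z):=b(Z)-2\chi(Z)\ge0$ for every region or
cell $Z$ that is not an inner disc. For the whole picture, and also for each
cluster, \eqref{e:GB} yields
\begin{equation}\label{e:pants}
\frac V6+\sum d(Z)+\Omega\le2.
\end{equation}
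Here $V$ is the number of vertices, the sum is over the regions or cells
other than inner discs, and $\Omega$ is the total weight of their corners.
Let $e$ be the sum of the signs of all vertices of the picture.

Case 1: $e\ne0$. By (T3), every index occurs among the ends. Hence $n=3$, the
boundary components have indices $1,2,3$, and each carries $|e|$ ends of one
sign. By (T2), a path of type $i$ joins the components of indices $i$ and
$i+1$; in particular, it has a corner. The type changes at each arc, so a
region with arcs has at least three of them, and $d(Z)\ge b(Z)/3$. There are
$3|e|$ arcs, and $|e|$ paths of each type. Thus \eqref{e:pants} gives
\[
\frac V6+|e|+\Bigl(\frac14+\frac14+\frac13\Bigr)|e|\le2,
\]
and so $|e|=V=1$. The picture consists of one vertex joined to the three
boundary components; closed bands are excluded by Lemma~\ref{l:cluster}. Its
only region is a disc. Up to inversion and cyclic shift, this disc reads
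$p_1p_2p_3w^{-1}$ with $p_i\in P_i$. This contradicts the choice of $w$.

Case 2: $e=0$. An index that occurs among the ends occurs with both signs,
hence on two boundary components. So all ends have the same index. Take a
cluster. Some index does not occur among its legs, so by (T3) it has $t$
positive and $t$ negative legs for some $t\ge0$. By (T2), each of its $2t$
paths has at least two corners. The paths therefore contribute at least $t$
to $\Omega$, and \eqref{e:pants} gives $t\le1$. Consequently, exactly $3-2t$
boundary components meet no leg of the cluster.

Let $\sigma$ be one of these components, and $Z$ the cell containing it. Then
$\chi(Z)\le0$, and $d(Z)<2$ by \eqref{e:pants}. So $Z$ is an annulus without
arcs. Its other boundary component has a positive even number of corners.
Suppose that this number is $2$. Then that component reads $z=pq$ or
$z=p\,wqw^{-1}$, where $p$ and $q$ are nontrivial elements of two different
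groups $P_i$. The part of the picture inside $Z$ has ends only on $\sigma$,
all of one index and one sign, so by (T3) it has no ends. Hence $\sigma$ reads
an element of some $P_j$. This element is conjugate to $z^{\pm1}$ in $E'$,
and therefore in $E$ by Lemma~\ref{l:conj}. This contradicts $\cB_1$ for
$\cP$.

Thus each of the $3-2t$ annuli has at least four corners. It follows that
$\Omega\ge t+(3-2t)\ge2$, contrary to \eqref{e:pants}.
\end{proof}

\begin{lemma}\label{l:B23}
An extension of the first kind satisfies $\cB_2$ and $\cB_3$.
\end{lemma}

\begin{proof}
Consider a cluster in a picture on a disc. It has legs by
Lemma~\ref{l:cluster}, and each cell that meets the boundary is a disc with
exactly one arc. By (T1), each boundary letter carries at most one leg. Let
$V$ be the number of vertices of the cluster and $l_i$ the number of its legs
of index $i$. There are $(l_i+l_{i+1})/2$ paths of type $i$, each with at
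least one corner, and $l_i\equiv V\pmod2$ by (T3). Formula \eqref{e:GB} gives
\begin{equation}\label{e:disc}
2+(\theta-2)V\le\sum_{\text{paths}}\bigl(1-\text{weight of the path}\bigr).
\end{equation}

\emph{Condition $\cB_3$.} The boundary word is $p_1\dots p_nq_{n-1}\dots q_2$,
so $l_1,l_n\le1$ and $l_i\le2$ for the other $i$. If $V$ is even, then
$l_1=l_n=0$. There are at most $2(n-2)$ paths, none of type $n$, and
\eqref{e:disc} gives $2\theta-2\le\frac32(n-2)$. This is false, since
$2\theta-2=\frac32(n-2)+\frac56$. So $V$ is odd and all $l_i$ equal $1$. The
right-hand side of \eqref{e:disc} is at most $\theta$, whence $V=1$.

Every cluster is therefore a single vertex with $n$ legs. In view of their
cyclic order, the legs end on $p_1,p_2,\dots,p_n$ for a positive vertex, and
on $p_1,q_2,\dots,q_{n-1},p_n$ for a negative one. Two vertices of opposite
signs would give ends of opposite signs on $p_1$. Two vertices of the same
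sign would both be joined to the same three letters, which is impossible in
a disc. So, if there is a vertex, it is the only one. Any band other than its
legs would join some $p_i$ to $q_i$. It would separate $p_1$ from $p_n$, which
is impossible. Hence the cell at the corner of type $n$ is a region. Its arc
runs from $p_1$ to $p_n$ on the side that carries no other ends. Reading its
boundary shows that $w\in P_1P_2\dots P_n$ in $E$, contrary to the choice of
$w$.

\emph{Condition $\cB_2$.} For $n\ge4$ it follows from Lemmas~\ref{l:iso} and
\ref{l:A}(a), because $\{i,i+1\}$ is contained in some $I$. Let $n=3$. The
boundary word consists of three letters from $P_2'$ alternating with three
letters from $P_j'$, where $\{j,j'\}=\{1,3\}$. Since $l_{j'}=0$, the number
$V$ is even, and $l_2,l_j\in\{0,2\}$. The contributions to the right-hand
side of \eqref{e:disc} are as follows, the last two by (T2):
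\begin{itemize}
\item $(l_2+l_j)/2$ paths with indices $2,j$, each giving at most $3/4$;
\item $l_2/2$ paths with indices $2,j'$, each giving at most $1/2$;
\item $l_j/2$ paths with indices $j,j'$, each giving at most $1/3$.
\end{itemize}
Their sum is at most $7/3$, whereas the left-hand side is $2+V/6\ge7/3$.
Hence $V=l_2=l_j=2$. The two vertices are joined by a band of index $j'$,
with a nontrivial label $p\in P_{j'}$.

Consider the cell between the two legs of index $2$. Its corners are trivial.
Its arc contains exactly one letter from $P_j'$, since the other two carry
legs. So $p=qyq'$ in $E'$ for some $q,q'\in P_2'$ and $y\in P_j'$. Thus
$p^{-1}\,(qyq^{-1})\,(qq')=1$, and Lemma~\ref{l:B1} gives $p=1$, a
contradiction.
\end{proof}

\subsection*{Filling}
Let $\cP'$ be of the first kind, and take $K',M,L,k$ from Operation~1. It has
been shown that $\cP'$ satisfies $\cA(K')$ and $\cB$. Its relators have size
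at most $M$. The substitution $s_i\mapsto a_i^k$ turns $\cP'$ into the result
$\bar\cP$ of Operation~1. Let $\bar E$ be the group of $\bar\cP$.

\begin{lemma}\label{l:fill}
The presentation $\bar\cP$ satisfies $\cA(2K')$ and $\cB$. Words $u,v$ over
$F$ with $\|u\|+\|v\|\le L$ that are conjugate in $\bar E$ are conjugate in
$E'$.
\end{lemma}

\begin{proof}
Glue to the torus $T_i$ of $P_i'$ a solid torus $U_i$ with meridian
$s_ia_i^{-k}$. This turns $W'$ into a $K(F,1)$, denoted $\bar W$, and $X'$
into a complex $\bar X$ of the presentation $\bar\cP$.

Fix $I$. Let $f\colon\Sigma\to\bar X$ be a planar map whose boundary reads
words over $F$ with $\beta$ breaks in total. Put
$c=\max(\beta-2\chi(\Sigma),0)$. A \emph{lift} of $f$ is a map $f'$ together
with $m\ge0$ disjoint discs in the interior of $\Sigma$, called \emph{plugs},
such that:
\begin{itemize}
\item $f'$ is homotopic to $f$, with $\partial\Sigma$ staying in $\bar W$;
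\item each plug is mapped to some $U_i$, and the closure $\Sigma'$ of the
complement of the plugs is mapped to $X'$;
\item the words on $\partial\Sigma$ are obtained from the given ones by
replacing each letter from $P_i$ with one of its preimages in $P_i'$.
\end{itemize}
Lifts exist by transversality to the cores of the solid tori. Take a lift
with the least $m$. The boundary of a plug lies in a torus, and
$\chi(\Sigma')=\chi(\Sigma)-m$. So, by $\cA(K')$, it may be assumed that
$f'|_{\Sigma'}$ is a diagram with $N$ faces, where
\begin{equation}\label{e:N}
N\le K'(c+2m).
\end{equation}

Remove the faces from $\Sigma'$, make the map transverse to the midpoints of
the tails, and cut along the preimages of these midpoints. A piece adjacent to
a plug is mapped to some $T_i$ with half of its tail. The boundary of this
piece consists of boundaries of plugs, letters of faces, letters of
$\partial\Sigma$, and cuts, on which the map is constant. Minimality of $m$
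has three consequences.
\begin{enumerate}
\item[(i)] No piece is adjacent to two plugs. Otherwise they could be merged
along an arc in the piece.
\item[(ii)] The boundary of a plug is nontrivial in $P_i'$. Otherwise the plug
could be pushed into $T_i$, as $U_i$ is aspherical.
\item[(iii)] No piece is adjacent both to a plug and to a letter of
$\partial\Sigma$. Otherwise $\partial\Sigma$ could be pushed across the plug
along an arc in the piece. This would only multiply that letter by a power of
$s_ia_i^{-k}$.
\end{enumerate}
By (ii), the boundary of a plug reads a nonzero power of $s_ia_i^{-k}$, which
has size greater than $k$. By (i) and (iii), in $H_1(T_i)=P_i'$ it is equal to
a signed sum of the letters of faces on the boundary of its piece. Each letter
of each face belongs to only one piece. Hence
\[
mk\le MN\le MK'(c+2m).
\]
Since $k>4MK'$, it follows that
\begin{equation}\label{e:m}
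m\le2MK'c/k\le c/2.
\end{equation}

The plugs are mapped to $\bar W$, so $\Area(f)\le N\le2K'c$. For cyclically
reduced boundary words this is the condition $\cA(2K')$.

For the maps in the hypotheses of $\cB_1$, $\cB_2$ and $\cB_3$, one has
$c\le2n$. Since $k>4MK'n$, inequality \eqref{e:m} gives $m=0$. So suitable
preimages of the letters satisfy the same hypothesis in $E'$. The conclusion
then holds in $F'$, and hence in $F$.

Finally, let $\Sigma$ be an annulus with boundary words $u,v^{-1}$, so that
$c\le L$. Minimize $m$ only over lifts whose boundary words are $u,v^{-1}$
themselves. Then \eqref{e:N}, (i) and (ii) remain true. Letters of $u$ and $v$
may now contribute to the boundaries of plugs, so
\[
mk\le MN+L\le2MK'(L+m).
\]
Since $k>2MK'(L+1)$, this gives $m=0$. Thus $u$ and $v$ are conjugate in $E'$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
For Operation~2, apply Lemmas~\ref{l:conj} and \ref{l:iso}. For Operation~1,
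apply Lemmas~\ref{l:fill} and \ref{l:conj}.
\end{proof}

\section{Properties of the group}\label{s:prop}

Return to the construction of Section~\ref{s:con}. By the Main Lemma and
induction, every presentation that appears in it satisfies $\cB$, and
satisfies $\cA(K)$ for the current value of $K$. Recall that $G$ is a
quotient of $F_0$, and that an equality that holds in $G$ holds in some $G_t$.

\begin{property}\label{p:1}
The elements $a_1,\dots,a_n$ form a regular file basis of $G$.
\end{property}

\begin{proof}
Each element of $G$ is represented by some $g_t$, which equals a regular word
in $G_t$. Suppose that $a_1^{k_1}\dots a_n^{k_n}=a_1^{l_1}\dots a_n^{l_n}$ in
$G$. Then in some $G_t$,
\[
a_1^{k_1-l_1}a_2^{k_2}\dots a_{n-1}^{k_{n-1}}a_n^{k_n-l_n}
a_{n-1}^{-l_{n-1}}\dots a_2^{-l_2}=1.
\]
By $\cB_3$ this holds in the free product, so $k_i=l_i$ for all $i$.
\end{proof}

\begin{property}\label{p:2}
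The group $H$, and the free group $F_I$ for every $(n-2)$-element set $I$,
embed in $G$ as malnormal subgroups. The group $G$ is torsion-free.
\end{property}

\begin{proof}
By Lemma~\ref{l:A}(a) and (c), these statements hold in every $G_t$. A failure
of any of them in $G$ would be witnessed by one equality, which would hold in
some $G_t$.
\end{proof}

\begin{property}\label{p:3}
If $g,h\in G$ are nontrivial, then $h$ is a product of three conjugates of $g$.
\end{property}

\begin{proof}
Let $(g_t,h_t)$ represent $(g,h)$. Both words are nontrivial in $G_{t-1}$, so
Operation~2 was applied to them.
\end{proof}

\begin{property}\label{p:4}
If $H$ is hyperbolic, then every $G_t$ is hyperbolic. If, moreover, the
enumeration $(g_t,h_t)$ is computable, then the word and conjugacy problems
in $G$ are solvable, and $G$ is recursively presented.
\end{property}

\begin{proof}
By Lemma~\ref{l:A}(d), all groups that appear in the construction are
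hyperbolic. Fix a finite presentation of $H$, and write the letters from $H$
as words in its generators. Then each of these groups has an explicit finite
presentation. There is an algorithm that computes a hyperbolicity constant
from a finite presentation of a hyperbolic group \cite{Pa}. With this
constant, the word and conjugacy problems in the group can be solved
\cite[Section~III.$\Gamma$.2]{BH}.

To carry out the construction effectively, it remains to decide whether a word
$w$ equals a regular word in the current group. Suppose that
$w=a_1^{k_1}\dots a_n^{k_n}$ there. By $\cA(K)$, the word
$w^{-1}a_1^{k_1}\dots a_n^{k_n}$ is a product of at most $K(\|w\|+n)$
conjugates of relators and their inverses. Let $M$ bound the sizes of the
relators. Comparing the exponent sums of $a_i$ gives
\[
|k_i|\le\|w\|+MK(\|w\|+n).
\]
So only finitely many regular words have to be tested. Therefore a finite
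presentation of $G_t$ can be computed from $t$.

Let $u,v$ be words over $F_0$, and let $t=\|u\|+\|v\|$. After stage $t$,
Operation~1 is applied only with $L>t$. By the Main Lemma, $u$ and $v$ are
conjugate in $G$ if and only if they are conjugate in $G_t$, and this can be
decided. The case $v=1$ is the word problem. The words in $a_1,\dots,a_n$ that
are trivial in $G$ thus form a recursive set of defining relators.
\end{proof}

\begin{proof}[Proof of the theorem]
Perform the construction, with a computable enumeration if $H$ is hyperbolic.
Properties \ref{p:1}--\ref{p:3} give items (1)--(4). Property~\ref{p:4} and the
definition of $G$ give items (5) and (6).
\end{proof}

\section{Comments}\label{s:comm}

The number $n-2$ in the theorem cannot be increased.

\begin{proposition}
Let $a_1,\dots,a_n$ be a regular file basis of a group. Then no $n-1$ of these
elements generate a non-abelian free group.
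\end{proposition}

\begin{proof}
Let $D$ be generated by the $a_j$ with $j\ne i$. If
$a_1^{k_1}\dots a_n^{k_n}\in D$, then $a_i^{k_i}\in D$. So $D$ is a product of
$n$ cyclic subgroups, the $i$th one being $D\cap\langle a_i\rangle$. If $D$
were free and non-abelian, it would map onto every symmetric group $S_m$.
Elements of $S_m$ have order at most $2^m$, so $m!\le2^{mn}$ would hold for all
$m$, which is false.
\end{proof}

\begin{remark}
There are continuum many finitely generated torsion-free groups, and a
countable group contains only countably many of them. Hence, for each
$n\ge3$, there are continuum many pairwise non-isomorphic simple torsion-free
groups with an $n$-element regular file basis.
\end{remark}

\begin{remark}
The absence of torsion in $H$ was used only for item (3) and for Operation~2.
Omitting step (a) from the construction shows that every countable group
embeds, as a malnormal subgroup, in a group with a three-element regular file
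basis.
\end{remark}

\begin{remark}
When $H$ is hyperbolic, $G$ is not finitely presented. Otherwise it would
coincide with some $G_t$, and by \cite[Proposition~6.1]{M2} a counterexample to
Bludov's question cannot be hyperbolic. The present method does not decide
whether a finitely presented counterexample exists.
\end{remark}

\begin{thebibliography}{GM}

\bibitem[Bl]{Bl} V.~V. Bludov, \emph{File bases in groups}, Algebra and Logic
\textbf{34} (1995).

\bibitem[BP]{BP} W.~A. Bogley and S.~J. Pride, \emph{Aspherical relative
presentations}, Proc. Edinburgh Math. Soc. \textbf{35} (1992).

\bibitem[BH]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem[Ge]{Ge} S.~M. Gersten, \emph{Reducible diagrams and equations over
groups}, Essays in group theory, Springer, 1987.

\bibitem[GM]{GM} D.~Groves and J.~F. Manning, \emph{Dehn filling in relatively
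hyperbolic groups}, Israel J. Math. \textbf{168} (2008).

\bibitem[It]{It} N.~It\^o, \emph{\"Uber das Produkt von zwei abelschen
Gruppen}, Math. Z. \textbf{62} (1955).

\bibitem[Ko]{Ko} E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved
problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[LR]{LR} J.~C. Lennox and J.~E. Roseblade, \emph{Soluble products of
polycyclic groups}, Math. Z. \textbf{170} (1980).

\bibitem[M1]{M1} A.~Muranov, \emph{Diagrams with selection and method for
constructing boundedly generated and boundedly simple groups}, Comm. Algebra
\textbf{33} (2005); arXiv:math/0404472.

\bibitem[M2]{M2} A.~Muranov, \emph{On torsion-free groups with finite regular
file bases}, Trans. Amer. Math. Soc. \textbf{359} (2007); arXiv:math/0504438.

\bibitem[O1]{O1} D.~V. Osin, \emph{Relatively hyperbolic groups: intrinsic
geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math.
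Soc. \textbf{179} (2006), no.~843.

\bibitem[O2]{O2} D.~V. Osin, \emph{Peripheral fillings of relatively
hyperbolic groups}, Invent. Math. \textbf{167} (2007); arXiv:math/0510195.

\bibitem[O3]{O3} D.~V. Osin, \emph{Small cancellations over relatively
hyperbolic groups and embedding theorems}, Ann. of Math. \textbf{172} (2010);
arXiv:math/0411039.

\bibitem[Pa]{Pa} P.~Papasoglu, \emph{An algorithm detecting hyperbolicity},
Geometric and computational perspectives on infinite groups, DIMACS Ser.
\textbf{25}, Amer. Math. Soc., 1996.

\bibitem[St]{St} J.~R. Stallings, \emph{Non-positively curved triangles of
groups}, Group theory from a geometrical viewpoint, World Scientific, 1991.

\end{thebibliography}

\end{document}
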